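# The kinks of rule 18 die out

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassberger and Lind conjectured in 1983–84 that the defects ("kinks") of elementary cellular automaton 18, started from a uniformly random configuration, disappear like annihilating random walks. We prove that their density tends to zero. This also holds for every ergodic initial measure of sufficiently high entropy, and for rules 126, 146 and 182 from the uniform measure. The proof combines an exact linearization of rule 18 with a new non-percolation theorem for Ledrappier's three-dot system. We do not obtain the conjectured rate of decay.

## 1. Introduction

Rule 18 is the map $F:\{0,1\}^{\mathbb Z}\to\{0,1\}^{\mathbb Z}$ defined by
$$F(x)_i=1\iff x_{i-1}x_ix_{i+1}\in\{001,100\}.$$
A *kink* is an occurrence of a word $10^{2k}1$ with $k\ge0$. On kink-free configurations, $F$ agrees with the linear rule $x_{i-1}+x_{i+1}\bmod 2$. Kinks are never created, and they annihilate in pairs.

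Let $x$ have a shift-ergodic law $\mu$, and let $\rho_t$ be the probability that a kink of $F^tx$ begins at site $0$. Almost surely, $\rho_t$ is also the spatial density of kinks at time $t$. Grassberger [4] and Lind [9] conjectured that, for the uniform measure, $\rho_t$ tends to zero at the rate $t^{-1/2}$ of annihilating random walks.

### Previous results

* Jen [7] related rule 18 to the linear rule by inserting zeros at the kinks. She showed that a configuration with finitely many 1s eventually has at most one kink.
* Eloranta and Nummelin [3] proved that a *single* kink between two random kink-free half-lines performs a random walk.
* Pivato [10] developed a general theory of the motion of a single defect in a background of finite type. He names rule 18 as an important case that the theory excludes.
* Hellouin de Menibus and Sablik [5] proved the disappearance of particles in several automata. They list rule 18 as beyond their methods.
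* Kůrka [8] claimed that $\rho_t\to0$. Sabrié and Törmä [12] showed that the proof is faulty. They determined the words with at most two kinks in the generic limit set, and left open whether $\rho_t\to0$.

The difficulty is that each annihilation disturbs the linear background that drives all the other kinks. The independence used for a single kink is therefore lost.

### New results

Entropies are in bits, and $h(\mu)$ is entropy per site.

**Theorem 1.** *Let $\mu$ be shift-ergodic. Then $\rho_t\to0$ in each of the following cases.*

*(a) $\mu$ is Bernoulli with $\mu(x_0=1)=p\in(0,5/9]$. This includes the uniform measure.*

*(b) $h(\mu)\ge1-\varepsilon_0$, where $\varepsilon_0>0$ is an absolute constant.*

*(c) $h(\mu)\ge\frac14+\eta$ and $\rho_0\le\varepsilon(\eta)$, where $\eta>0$ is arbitrary and $\varepsilon(\eta)>0$ depends only on $\eta$.*

*In these cases the $\mu$-limit set is kink-free. For the uniform measure, every limit point of $\frac1T\sum_{t<T}F^t\mu$ has entropy at least $3/10$.*

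The kink-free subshift has entropy $1/2$. Some hypothesis on $\mu$ is necessary, and positive entropy alone is not enough (Remark 6).

Grassberger observed kinks in five elementary rules: 18, 122, 126, 146 and 182. Our method covers four of them.

**Theorem 2.** *Start from the uniform measure. Then the following densities tend to zero: that of maximal constant runs of odd length under rule 126, that of the words $10^{2k}1$ under rule 146, and that of the words $01^{2k}0$ under rule 182.*

The main tool concerns the *three-dot system*
$$X=\{y\in\mathbb F_2^{\mathbb Z^2}:\ y(n,t+1)=y(n,t)+y(n+1,t)\text{ for all }n,t\}.$$
If $y(n,t)=1$, then exactly one of the sites $(n,t-1)$ and $(n+1,t-1)$ carries a 1. We call it the *parent* of $(n,t)$. A 1 is *immortal* if it has descendants in every later row. For a translation-invariant probability measure $\nu$ on $X$, let $h(\nu)$ be the entropy per site of one row.

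**Theorem 3.** *If $\nu$ is $\mathbb Z^2$-ergodic and $h(\nu)>1/2$, then $\nu$-almost surely there is no immortal 1.*

Invariant measures of positive entropy on $X$ need not be Haar measure [2], and we assume no mixing or total ergodicity. Undirected percolation of the 1s in $X$ was studied by Quint [11].

The rate $t^{-1/2}$, the exact limit measure, and the Bernoulli measures with $p>5/9$ are not settled here.

### Outline

We cut a configuration into tokens, on which rule 18 acts as the three-dot rule, except that each annihilation deletes one token. There are only so many kinks, so at least half of the tokens survive forever.

If the long-time behaviour of the next survivor can be predicted from the tokens on its right, then a token contradicting the prediction must be deleted. Each deletion costs two kinks. Counting this cost shows that most survivors are unpredictable.

A rigidity lemma converts each unpredictable survivor into a full bit of entropy in the long-time limit. Theorem 3 then excludes immortal 1s, which persistent kinks would produce.

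## 2. A rigidity lemma

Write $S^{(a,b)}y(n,t)=y(n+a,t+b)$, and let $r_t=r_t(y)=y(\cdot,t)$ be row $t$. Let $\sigma$ be the shift on rows and put $D=1+\sigma$, so that $r_{t+1}=Dr_t$. Every row has exactly two $D$-preimages, and they are complementary. The group $K_N=\ker D^N$ has order $2^N$.

The segments $y([0,L),0)$ and $y(0,[0,L))$ determine each other. Hence the transposition $(n,t)\mapsto(t,n)$, which preserves $X$, also preserves $h$.

The next lemma is a relative form of an argument of Host, Maass and Martínez [6]. We include the proof.

**Lemma 4.** *Let $\mathbb Z^2$ act continuously on a compact metric space $W$, and let $(w,y)$ have an invariant law on $W\times X$.*

*(i) For each $N\geq1$, the conditional law of $r_{-N}$ given $(w,r_0)$ is almost surely uniform on a coset of a subgroup of $K_N$.*

*(ii) For an invariant measure $\nu$ on $X$, the entropy $h(\nu)$ equals the probability that the conditional law of $r_{-1}$ given $r_0$ is not a point mass.*

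*Proof.* For a $\sigma$-algebra $\mathcal A$ preserved by the action, put
$$h(\mathcal A)=\lim_{L\to\infty}\tfrac1LH\big(y([0,L),0)\mid\mathcal A\big)=H\big(y(0,0)\mid y([1,\infty),0),\mathcal A\big).$$
This is also the conditional entropy rate of a column. The half-row $y([-m,\infty),0)$ and the half-column $y(-m,[0,\infty))$ determine each other, and they determine $y(0,-1)+y(-m,-1)$. Therefore
$$H\big(y(0,-1)\mid y([-m,\infty),0),\mathcal A\big)=H\big(y(-m,-1)\mid y(-m,[0,\infty)),\mathcal A\big)=h(\mathcal A).$$
Let $m\to\infty$. Given $r_0$, one entry of $r_{-1}$ determines that whole row. The chain rule now gives
$$H(r_{-N}\mid r_0,\mathcal A)=N\,h(\mathcal A).\tag{1}$$

Choose a power of two $M\ge N$. Let $\mathcal I$ be the $\sigma$-algebra of sets invariant under translation by $(M,0)$, and let $\mathcal W$ be generated by $w$. Both are preserved by the action.

Let $f$ be a bounded function of $w$ and finitely many entries of $r_0$. By the ergodic theorem, $\mathbb E[f\mid\mathcal I]$ is a limit of averages of translates of $f$ lying far to the right. So it is measurable with respect to $(w,y([1,\infty),0))$. By approximation, the same holds for every bounded function of $(w,r_0)$. Thus $(w,r_0)$ and $\mathcal I$ are conditionally independent given $(w,y([1,\infty),0))$, and
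$$h(\mathcal W\vee\mathcal I)=h(\mathcal W).$$

By (1), further conditioning on $\mathcal I$ does not change the conditional law of $r_{-N}$ given $(w,r_0)$. We may therefore compute that law within an ergodic component for translation by $(M,0)$.

Let $\alpha$ be the law of $(w,r_{-N})$ in such a component. Since $D^M=1+\sigma^M$, every $g\in K_N$ has period $M$. Adding $g$ to the row therefore sends $\alpha$ to another ergodic measure, which either equals $\alpha$ or is singular to it.

Let $\Gamma\le K_N$ be the stabilizer of $\alpha$. There is a set of full $\alpha$-measure disjoint from all its translates by $K_N\setminus\Gamma$. Hence the conditional measure on almost every $K_N$-orbit is carried by a single $\Gamma$-coset. It is $\Gamma$-invariant, so it is uniform there. The $K_N$-orbits are the fibres of $(w,r_{-N})\mapsto(w,r_0)$, which proves (i).

For (ii), take $W$ to be a point and $N=1$ in (i) and (1). ∎

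## 3. Proof of Theorem 3

Suppose that the origin is immortal with positive probability, and write $h=h(\nu)>1/2$. We will resample the past so that many immortal lines move at the wrong speed, while the local statistics remain those of $\nu$.

### Step 1. Immortal lines are disjoint and have a common speed

Arguments of this kind are standard for stationary coalescing walks; compare [1].

The parent of an immortal site is immortal, and each immortal site has at least one immortal child. By invariance, the expected number of immortal children of the origin equals the probability that the origin is immortal. So almost surely each immortal site has exactly one immortal child. In particular, distinct immortal sites in a row have disjoint ancestral lines.

By ergodicity, immortal sites exist almost surely, and then every row contains one. By horizontal stationarity, those in row $0$ have an almost surely positive density.

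For a 1 at $(n,0)$, let $(a_j(n),-j)$ be its ancestor in row $-j$. Then $a_{j+1}(n)-a_j(n)\in\{0,1\}$, and $a_j(n)$ is nondecreasing in $n$.

Moving the origin to its parent is a bijection, modulo null sets, of the event that the origin is immortal. It is piecewise a translation, so it preserves $\nu$ on that event. By the ergodic theorem, $v(n)=\lim_j a_j(n)/j$ exists for every immortal $(n,0)$.

The function $v(n)$ is nondecreasing. If it were nonconstant, then for some rational $u$ the stationary random set $\{n:v(n)>u\}$ would have a least element, which has probability zero. The common value is translation invariant, so it is a constant $v\in[0,1]$.

The reflection $(n,t)\mapsto(-n-t,t)$ preserves $X$, the parent relation, ergodicity and entropy. It replaces $v$ by $1-v$. We may thus assume $v\le1/2$, and choose $\gamma>0$ and $\varepsilon\in(0,1/2]$ with
$$(1-\varepsilon)h\ge v+4\gamma.\tag{2}$$

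Let $O_R$ be the event that the origin is immortal and $a_R(0)\ge(v+\gamma)R$. It is a closed subset of $X$, and
$$\nu(O_R)\to0\quad\text{as }R\to\infty.\tag{3}$$

### Step 2. Resampling the past

Under $\nu$, the rows $r_0,r_{-1},\dots$ form a Markov chain, because each row determines all later ones. By Lemma 4 we can choose its kernel $Q$ so that each $Q(r,\cdot)$ is either a point mass or uniform on the two preimages of $r$. In the second case we call $r$ *split*. A row is split with probability $h$.

For almost every $r$ and all $N$, the measure $Q^N(r,\cdot)$ is uniform on a coset $V_N(r)$ of a subgroup $\Gamma_N(r)\le K_N$. Also $\Gamma_N(\sigma r)=\sigma\Gamma_N(r)$ almost surely.

If $r'\in V_j(r)$, then $Q^N(r',\cdot)$ is $Q^{j+N}(r,\cdot)$ conditioned on the fibre of $D^N$ over $r'$. Hence
$$\Gamma_N(r')=\Gamma_{j+N}(r)\cap K_N\qquad\text{for every }r'\in V_j(r).\tag{4}$$
The right side does not depend on $r'$.

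Sample $y$ from $\nu$, and let $n_*$ be the first nonnegative immortal site of row $0$. Define $y'\in X$ to agree with $y$ in all rows $t\ge0$. Generate its earlier rows one at a time, using fresh randomness:

* If the current row is not split, use the preimage prescribed by $Q$.
* If it is split, the ancestral line of $(n_*,0)$ steps to the right in exactly one of the two preimages. Choose that preimage with probability $1-\varepsilon$, and the other with probability $\varepsilon$.

Only transitions allowed by $Q$ are used. So, for each $N$, the law of the rows $t\ge-N$ of $y'$ is absolutely continuous with respect to their law under $\nu$. In particular, the immortal sites of row $0$ still have disjoint ancestral lines $a'_j(n)$ in $y'$.

By (4), the row $r_{-j}(y')$ is split exactly when $r_{-j}(y)$ is. Therefore
$$\mathbb E\,[a'_T(n_*)-n_*]\ge(1-\varepsilon)hT.\tag{5}$$

### Step 3. The local statistics are unchanged

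Let $\lambda_T$ be the law of $(S^uy,S^uy')$, where $u$ is independent and uniform in the box $[0,2T)\times(-T,0]$.

**Claim.** *The second marginal of $\lambda_T$ converges weakly to $\nu$.*

We prove this for every $\varepsilon\in(0,1/2]$, without using (2). Let $\lambda$ be a limit point of $\lambda_T$. It is an invariant measure on $X\times X$.

Every $\lambda_T$ has first marginal $\nu$. Approximating Borel sets by clopen sets in $\nu$-measure, we get, along the subsequence,
$$\lambda_T(G\times U)\to\lambda(G\times U)\qquad\text{for }G\text{ Borel and }U\text{ clopen}.\tag{6}$$

By (4), the groups $\Gamma_N(r_N(y))$ increase with $N$. Let $\Gamma(y)\le\mathbb F_2^{\mathbb Z}$ be the closure of their union.

In the construction, $r_{-j}(y')-r_{-j}(y)\in\Gamma_j(r_0(y))$. After translating, this gives
$$r_0(y')\in r_0(y)+\Gamma(y)\tag{7}$$
almost surely under $\lambda_T$. It also holds under $\lambda$: for each cylinder of rows, apply (6) with $G$ the event that the closed coset in (7) misses that cylinder.

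Next fix $N$. In the construction, condition on $y$ and on $r_{-j}(y')$, where $j\ge0$. By (4), the row $r_{-j-N}(y')$ then lies in a fixed coset of $\Gamma_N(r_{-j}(y))$, and takes each value in that coset with probability at least $\varepsilon^N$.

Let $g\in K_N$, let $G$ be a Borel subset of $\{y:g\in\Gamma_N(r_N(y))\}$, and let $U$ be a cylinder of rows. Discard the vanishing fraction of translations that lie within $N$ rows of row $0$. The preceding observation and (6) give
$$\lambda\big(y\in G,\ r_0(y')\in U+g\big)\ge\varepsilon^N\lambda\big(y\in G,\ r_0(y')\in U\big).$$
Thus, under $\lambda$, the conditional law of $r_0(y')$ given $(y,r_N(y'))$ has support invariant under $\Gamma_N(r_N(y))$. By Lemma 4 with $W=X$, this law is uniform on its support. So the law itself is invariant under that group.

It follows that the conditional law of $r_0(y')$ given $y$ is invariant under $\Gamma_N(r_N(y))$ for all $N$, and hence under $\Gamma(y)$. By (7), it is the Haar measure on the coset $r_0(y)+\Gamma(y)$.

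This description depends neither on the subsequence nor on $\varepsilon$. An invariant measure on $X$ is determined by the law of one row, so the second marginal of $\lambda$ does not depend on them either. For $\varepsilon=1/2$, the configuration $y'$ has law exactly $\nu$. This proves the claim.

### Step 4. The contradiction

The variable $(a'_T(n_*)-n_*)/T$ lies in $[0,1]$. By (2) and (5), it is at least $v+3\gamma$ with probability at least $\gamma$.

By Step 1 there is $c>0$ such that, for large $T$, the interval $[0,\gamma T]$ of row $0$ contains at least $cT$ immortal sites with probability at least $1-\gamma/2$. So both events occur with probability at least $\gamma/2$.

Suppose that they do, and let $n\in[0,\gamma T]$ be immortal. Then $n\ge n_*\ge0$, so monotonicity gives $a'_T(n)-n\ge(v+2\gamma)T$. For fixed $R$,
$$\sum_{j=0}^{T-1}\big(a'_{j+R}(n)-a'_j(n)\big)=\sum_{i=0}^{R-1}\big(a'_{T+i}(n)-a'_i(n)\big)\ge R\big((v+2\gamma)T-R\big).$$
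Each term on the left is at most $R$. Hence at least $\gamma T-R$ of them are at least $(v+\gamma)R$.

For each such $j$, the site $u=(a'_j(n),-j)$ lies in the box of Step 3 and satisfies $S^uy'\in O_R$. The lines are disjoint, so
$$\lambda_T(X\times O_R)\ge\frac\gamma2\cdot\frac{cT(\gamma T-R)}{2T^2}.$$
Since $O_R$ is closed, the claim gives $\nu(O_R)\ge c\gamma^2/4$ for every $R$. This contradicts (3). ∎

## 4. Rule 18 as a linear rule with deletions

This section gives a one-sided form of Jen's linearization [7]. Define three *tokens*, each with a *bit* $b$ and a *mark* $m$:

| token | word | $b$ | $m$ |
|---|---|---|---|
| $\mathsf A$ | $00$ | 0 | 0 |
| $\mathsf B$ | $10$ | 1 | 0 |
| $\mathsf C$ | $1$ | 1 | 1 |

Suppose that $001$ occurs in $x$ infinitely often in both directions. Then $x$ is uniquely a concatenation of tokens: a token starts at $i$ exactly when the first 1 in $x_{[i,\infty)}$ is at even distance from $i$. The tokens $\mathsf C$ are the left ends of the kinks, and $\mathsf A$ occurs infinitely often in both directions.

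Number the tokens $\xi_n$ from left to right. Let $\xi_n$ have bit $b_n$, mark $m_n$ and starting site $s_n$. Bits are added modulo 2; marks and the indicators below are added as integers. Define *carries* $c_n$ and *deletions* $d_n$ in $\{0,1\}$ by
$$c_n=1\iff b_n=b_{n+1}=1\text{ and }m_n+c_{n+1}=1,$$
$$d_n=1\iff m_n+c_{n+1}=2.$$
The recursion is well defined, because $c_n=0$ at every $\mathsf A$. Put
$$b'_n=b_n+b_{n+1},\qquad m'_n=m_n+c_{n+1}-c_n-2d_n.\tag{8}$$

**Lemma 5.** *The tokens of $F(x)$ are the pairs $(b'_n,m'_n)$ with $d_n=0$, in order. Token $n$ starts at $s'_n=s_n+1-c_n$.*

*Proof.* Clearly $m'_n\in\{0,1\}$. Note that $c_{n+1}=1$ forces $b_{n+1}=1$.

If $c_n=1$ or $d_n=1$, then $b_n=b_{n+1}=1$, and $b'_n=m'_n=0$. If $m'_n=1$, then $m_n+c_{n+1}=1$ and $c_n=0$. In that case exactly one of $b_n,b_{n+1}$ is 1, so $b'_n=1$. Thus $(b'_n,m'_n)$ is always a token.

Since $s_{n+1}-s_n=2-m_n$, we have
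$$s'_{n+1}-s'_n=2-m'_n-2d_n.$$
This is zero for a deleted token and is the length of the new token otherwise. So the new tokens tile $\mathbb Z$.

Their 1s are at the sites $s_n+1$ with $b_n\ne b_{n+1}$. These are the endpoints of the maximal runs of at least two 0s in $x$, which are exactly the 1s of $F(x)$. ∎

Each 1 of $F(x)$ is adjacent to exactly one 1 of $x$, which we call its *parent*. By the proof above, the parent of the 1 in the new token $n$ lies in whichever of the old tokens $n,n+1$ has bit 1. This is the parent rule of $X$.

**Remark 6.** If the bit sequence is $\dots110110\dots$, there are no deletions, whatever the marks are. The new bit sequence has the same form. Choosing the marks at random gives ergodic measures of positive entropy for which $\rho_t$ is a positive constant, as small as we like.

### The token process

Call $\mu$ *regular* if $001$ has positive probability under every $F^t\mu$. Bernoulli measures with $0<p<1$ are regular, as one sees from a single 1 in a long run of 0s.

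If $\mu$ is not regular, then at some time there is almost surely no 1 or almost surely no $00$. One step later the configuration is zero, and $\rho_t\to0$ trivially. We assume from now on that $\mu$ is regular.

Let $P$ be $\mu$ conditioned on a token starting at site $0$, and give that token index $0$. Under $P$, the process $(\xi_n)$ is stationary and ergodic, since it is an induced system. Put $\kappa=P(\xi_0=\mathsf C)$. The mean token length is $2-\kappa$.

Iterate Lemma 5, letting each token keep its original index. Let $I_t\subseteq\mathbb Z$ be the set of indices present at time $t$, with tokens $\xi^t_n$ and bits $b^t_n$. Put $I_\infty=\bigcap_tI_t$, and let $\mathcal G_n$ be generated by $\xi_n,\xi_{n+1},\dots$. The recursion looks only to the right, so
$$\text{the event }\{n\in I_t\}\text{ and the token }\xi_n^t\text{ are }\mathcal G_n\text{-measurable}.\tag{9}$$

Let $\kappa_t=P(0\in I_t,\ \xi^t_0=\mathsf C)$. Tokens move by at most one site per step, so comparing densities gives $\kappa_t=(2-\kappa)\rho_t$.

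Sum the second equation of (8) over a long interval of $I_t$. The carries telescope, and the ergodic theorem gives
$$\kappa_t-\kappa_{t+1}=2P(0\in I_t\setminus I_{t+1}).$$
Thus $\kappa_t$ decreases to a limit $\kappa_\infty$, and our goal is $\kappa_\infty=0$. Writing $E=\{0\in I_\infty\}$, we have
$$k:=P(E^c)=\frac{\kappa-\kappa_\infty}2\le\frac\kappa2\le\frac12.\tag{10}$$

## 5. Unpredictable survivors

Enumerate $I_\infty$ as $\dots<n_{-1}<n_0\le0<n_1<\dots$, and put
$$Y(j,t)=b^t_{n_j}\qquad(j\in\mathbb Z,\ t\ge0).$$
Set $Y(j,t)=0$ for $t<0$. Under $P^*=P(\cdot\mid E)$, the array $Y$ is stationary and ergodic in $j$.

The finitely many indices between $n_j$ and $n_{j+1}$ are all eventually deleted. So, for each $j$,
$$Y(j,t+1)=Y(j,t)+Y(j+1,t)\quad\text{for all sufficiently large }t.\tag{11}$$
Consequently the bit
$$\zeta_j=\lim_{t\to\infty}\Big(Y(j,t)+\sum_{0\le s<t}Y(j+1,s)\Big)$$
is well defined. Given column $j+1$, there are two complementary possibilities for the tail of column $j$, and $\zeta_j$ records which one occurs. Define
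$$\varphi_j=\min_{z\in\{0,1\}}P^*\big(\zeta_j=z\mid Y(i,\cdot),\ i>j\big),\qquad\theta=P^*(\varphi_0>0).$$
Thus $\theta$ is the fraction of survivors whose tail cannot be predicted with certainty from the survivors on their right.

**Proposition 7.** *If $\theta>1/2$, then $\rho_t\to0$.*

Let $\nu$ be any limit point of the averages over $0\le t<T$ of the $P^*$-laws of $S^{(0,t)}Y$. By (11), $\nu$ is an invariant measure on $X$. The proposition follows from Theorem 3 and the next two lemmas.

**Lemma 8.** *Almost every $\mathbb Z^2$-ergodic component $\nu'$ of $\nu$ satisfies $h(\nu')\ge\theta$.*

*Proof.* Let $\Delta$ be the event that the $\nu$-conditional law of $y(0,0)$ given the column $y(1,\cdot)$ is not a point mass.

That column determines every column to its right. An invariant set can be approximated by cylinder events, and these can be translated into those columns. So every invariant set is measurable with respect to $y(1,\cdot)$, modulo $\nu$. Hence the conditional law defining $\Delta$ is the same under $\nu$ and under almost every $\nu'$. The transpose of Lemma 4(ii) gives
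$$h(\nu')=\nu'(\Delta).$$

Fix $\delta>0$. Put $L_j=\mathbf 1\{\varphi_j\ge\delta\}$ and $\theta_\delta=P^*(\varphi_0\ge\delta)$. Pass to a subsequence along which the averaged joint laws of $(L,S^{(0,t)}Y)$ converge, to $\tilde\nu$ say. This law is horizontally stationary. The sequence $L$ has its original ergodic law, so its 1s almost surely have frequency $\theta_\delta$.

Let $U$ be a cylinder event depending on column $1$, and let $z\in\{0,1\}$. With probability tending to one, $Y(0,t)=\zeta_0+\sum_{s<t}Y(1,s)$. Conditioning on the columns $j\ge1$ therefore gives
$$P^*\big(L_0=1,\ S^{(0,t)}Y\in U,\ Y(0,t)=z\big)\ge\delta\,P^*\big(L_0=1,\ S^{(0,t)}Y\in U\big)-o(1).$$
In the limit,
$$\tilde\nu\big(L_0=1,\ y\in U,\ y(0,0)=z\big)\ge\delta\,\tilde\nu\big(L_0=1,\ y\in U\big).$$
This inequality extends to all Borel events $U$ depending on column $1$.

Take $U$ to be the event that $\nu(y(0,0)=z\mid y(1,\cdot))=0$. Then the left side vanishes. Doing this for both values of $z$ shows that $L_0=1$ implies $y\in\Delta$, almost surely.

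So the integers $j$ with $S^{(j,0)}y\in\Delta$ almost surely have frequency at least $\theta_\delta$. By the ergodic theorem, $\nu'(\Delta)\ge\theta_\delta$ for almost every $\nu'$. Now let $\delta\downarrow0$ along a sequence. ∎

**Lemma 9.** *Under $\nu$, the origin is immortal with probability at least $\kappa_\infty$.*

*Proof.* The parent map of rule 18 is nondecreasing and changes the parity of the site. The two 1s of a kink have opposite parities, so their ancestors are distinct at every earlier time. It follows that the left ends of distinct kinks at time $t+R$ have distinct ancestors at time $t$.

Let $J_{t,R}$ be the event that token $0$ is present at time $t$ and contains a 1 with a descendant at time $t+R$. Ancestors are displaced by at most $R$ sites, so comparing densities gives $P(J_{t,R})\ge\kappa_{t+R}\ge\kappa_\infty$. Hence
$$P^*(J_{t,R})\ge\kappa_\infty-P(0\in I_t\setminus I_\infty)=\kappa_\infty-o(1).$$

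Fix $R$. With probability tending to one, all indices in $[n_{-R-1},n_{R+1}]$ that are present at time $t$ belong to $I_\infty$. On this event, $J_{t,R}$ says that $Y(0,t)$ is a 1 with a descendant $R$ rows later, under the parent rule of $X$.

This condition involves only finitely many sites. So under $\nu$, the origin is a 1 with a descendant in row $R$ with probability at least $\kappa_\infty$. Let $R\to\infty$. ∎

## 6. Proof of Theorem 1

It remains to show $\theta>1/2$. The next lemma says that a wrong prediction forces a deletion.

**Lemma 10.** *There are an event $G\in\mathcal G_1$ and a $\mathcal G_1$-measurable bit $\beta$ such that*
$$P(G\cap E)=(1-\theta)(1-k),\qquad b_0=\beta\ \text{ almost surely on }G\cap E.$$

*Proof.* By (9), the columns $Y(j,\cdot)$ with $j\ge1$ are $\mathcal G_1$-measurable, and they are defined whether or not $E$ occurs.

Choose Borel versions, as functions of these columns, of $\varphi_0$ and of the most likely value $z$ of $\zeta_0$. Put $G=\{\varphi_0=0\}$. Then $P^*(G)=1-\theta$, and $\zeta_0=z$ almost surely on $G\cap E$.

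Let $\ell(s)$ be the least positive element of $I_s$. It equals $n_1$ for large $s$. On $E$, equation (8) gives
$$\zeta_0=b_0+\sum_{s\ge0}\big(b^s_{\ell(s)}+b^s_{n_1}\big).$$
The sum has finitely many nonzero terms and is $\mathcal G_1$-measurable. Let $\beta$ be $z$ plus this sum. ∎

In particular,
$$(1-\theta)(1-k)\le P(G,\ b_0=\beta),\qquad P(G,\ b_0\ne\beta)\le k.\tag{12}$$
Only a token $\mathsf C$ can be deleted in the first time step. So we also have
$$P(G,\ b_0\ne\beta,\ \xi_0\ne\mathsf C)\le k-P(0\notin I_1).\tag{13}$$

### (a) Bernoulli measures

Put $q=1-p$. Whether a token starts at $i$ depends only on $x_{[i,\infty)}$. If one does, the preceding token is $\mathsf C$ when $x_{i-1}=1$, and is $x_{i-2}x_{i-1}$ otherwise. So the tokens are independent, with
$$P(\mathsf A)=q^2,\qquad P(\mathsf B)=pq,\qquad P(\mathsf C)=p.$$
By (10), $k\le p/2$. We will use $1-q^2=p(2-p)$.

*The case $p\le2/5$.* By (12) and independence,
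$$1-\theta\le\max\Big\{\frac{q^2}{1-q^2},\frac{1-q^2}{q^2}\Big\}\cdot\frac p{2-p}=\max\Big\{\frac{q^2}{(2-p)^2},\frac{p^2}{q^2}\Big\}\le\frac49.$$

*The case $2/5\le p\le5/9$.* Let $\bar c=P(c_0=1)$ in the first time step. We have $c_0=1$ exactly when either $\xi_0=\mathsf B$ and $c_1=1$, or $\xi_0=\mathsf C$, $b_1=1$ and $c_1=0$. Thus
$$\bar c=pq\,\bar c+p(1-q^2-\bar c),\qquad\text{so}\qquad\bar c=\frac{p(1-q^2)}{1+p^2}.$$
Since $P(0\notin I_1)=p\bar c$, the right side of (13) is at most
$$\frac p2-p\bar c=\frac{pq^2(1+2p)}{2(1+p^2)}.$$

Condition on $\mathcal G_1$. The ratio of $P(b_0=\beta)$ to $P(b_0\ne\beta,\ \xi_0\ne\mathsf C)$ is $(1-q^2)/q^2$ if $\beta=1$, and $q/p$ if $\beta=0$. The first ratio is the larger for $p\ge2/5$. Therefore (12) and (13) give
$$1-\theta\le\frac{1-q^2}{q^2}\cdot\frac{pq^2(1+2p)}{2(1+p^2)}\cdot\frac1{1-p/2}=\frac{p^2(1+2p)}{1+p^2}.$$
This is less than $1/2$ exactly when $p^2+4p^3<1$. At $p=5/9$ the left side is $725/729$. Proposition 7 now proves (a).

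For the uniform measure the bound reads
$$1-\theta\le\frac{3\,(1/4-3/20)}{3/4}=\frac25.\tag{14}$$

### (b) High entropy

Let $\pi$ be the conditional law of $\xi_0$ given $\mathcal G_1$. Let $u=(\frac14,\frac14,\frac12)$, which gives a token of length $l$ the mass $2^{-l}$. Abramov's formula gives
$$H(\xi_0\mid\mathcal G_1)=(2-\kappa)h(\mu).\tag{15}$$
So the mean relative entropy of $\pi$ with respect to $u$ is $(2-\kappa)(1-h(\mu))\le2\varepsilon_0$. By Pinsker's inequality, $\delta:=\mathbb E\|\pi-u\|_1=O(\sqrt{\varepsilon_0})$.

Repeat the computation for $p=1/2$, conditioning on $\mathcal G_1$ wherever independence was used. With absolute implied constants, we get
$$\kappa=\tfrac12+O(\delta),\qquad\bar c=\tfrac14\bar c+\tfrac12\big(\tfrac34-\bar c\big)+O(\delta),\qquad P(0\notin I_1)=\tfrac3{20}+O(\delta),$$
$$P(G,\ b_0=\beta)\le3P(G,\ b_0\ne\beta,\ \xi_0\ne\mathsf C)+O(\delta).$$
Hence $1-\theta\le2/5+O(\delta)$, which is less than $1/2$ for small $\varepsilon_0$.

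### (c) Few kinks

Let $H_2$ be the binary entropy function. The token $\xi_0$ is determined by $(b_0,m_0)$, and $b_0=\beta$ on $G\cap E$. Therefore
$$H(\xi_0\mid\mathcal G_1)\le H(m_0)+H(\mathbf 1_E)+1-P(G\cap E)\le H_2(\kappa)+H_2(\kappa/2)+\kappa/2+\theta.$$
By (15),
$$\theta\ge(2-\kappa)\big(\tfrac14+\eta\big)-H_2(\kappa)-H_2(\kappa/2)-\kappa/2.$$
Since $\kappa\le2\rho_0$, this exceeds $1/2$ when $\rho_0$ is small in terms of $\eta$.

### The limit measures

The $\mu$-limit set is the closure of the union of the supports of the limit points of $F^t\mu$. Each kink word has probability at most $\rho_t$ at time $t$, so this set is kink-free.

For a stationary law $\alpha$ on rows, define $\Lambda\alpha$ by substituting $0\mapsto00$ and $1\mapsto10$, and then shifting by a uniform element of $\{0,1\}$. The map $\Lambda$ is affine and continuous, and it halves entropy.

The configuration $F^tx$ differs from the substituted row $Y(\cdot,t)$ only at marked tokens and at tokens that will later be deleted. Their frequency is at most $\kappa_t+P(0\in I_t\setminus I_\infty)$, which tends to zero. Comparing word frequencies shows that $F^t\mu-\Lambda\alpha_t\to0$ weakly, where $\alpha_t$ is the $P^*$-law of $Y(\cdot,t)$.

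So every Cesàro limit point of $F^t\mu$ is the image under $\Lambda$ of the row law of some $\nu$ as in Section 5. By Lemma 8, its entropy is at least $\theta/2$. For the uniform measure this is at least $3/10$, by (14). ∎

## 7. Proof of Theorem 2

**Rule 126.** Put $z_i=x_i+x_{i+1}$. Rule 126 sends $x_i$ to $z_{i-1}\vee z_i$. It therefore sends $z_i$ to $(1+z_i)(z_{i-1}+z_{i+1})$, which is rule 18. If $x$ is uniform then so is $z$, and the kinks of $z$ correspond to the odd runs of $x$. Apply Theorem 1.

**Rule 182** is rule 146 with the two symbols exchanged.

**Rule 146** differs from rule 18 only in that $111\mapsto1$. Let $x^t$ be the orbit of a uniform $x$. Let $\tilde x^t$ be obtained from $x^t$ by replacing the interior cells of each run of 1s by 0s.

The only preimage of $111$ is $11111$. So $x^t$ and $\tilde x^t$ differ on a set of density $2^{-2t-3}$, and it suffices to treat the kinks of $\tilde x^t$. Directly from the rule, $\tilde x^{t+1}$ is $F(\tilde x^t)$ with an extra 1 at the centre of each run of exactly three 1s in $x^t$.

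Parse $\tilde x^t$ into tokens. A run of three 1s appears as $101$ and begins with a token $\mathsf B$. Put $e_n=1$ for these tokens and $e_n=0$ for all others. Lemma 5 holds with two changes:
$$b'_n=b_n+b_{n+1}+e_n,\qquad c_n=0\ \text{ whenever }e_n=1.$$
Indeed, if $e_n=1$ then $d_n=0$, the new token is $(1,c_{n+1})$, and it starts at the centre $s_n+1$ of the run. The rest of the proof is unchanged. We take the parent of the extra 1 to be the 1 at $s_n$.

Index $n$ has $e^t_n=1$ at time $t$ exactly when it initially begins a run of $2t+3$ ones. This happens for at most one $t$. So on any fixed finite set of indices the extra term eventually vanishes, and (11), Lemmas 8 and 9, and Proposition 7 hold as before. So does (10).

Enlarge $\mathcal G_n$ to include the letters of $x$ lying under the tokens $n,n+1,\dots$. Then (9) holds. Lemma 10 and (12) hold with $b_0$ replaced by
$$\hat b_0=b_0+\sum_{t\ge0}e_0^t.$$

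Suppose token $1$ starts at site $i$. Then $\hat b_0=0$ exactly when $x_{i-2}x_{i-1}=00$ or $x_{i-2}x_{i-1}x_i=111$. The $\sigma$-algebra $\mathcal G_1$ reveals the letters $x_i,x_{i+1},\dots$, and it also reveals $x_{i-1}$ when $x_ix_{i+1}=11$. It reveals nothing else. So $P(\hat b_0=0\mid\mathcal G_1)$ equals $1/4$ if $x_i=0$ and $1/2$ if $x_i=1$. Now (12) gives
$$1-\theta\le\frac{3k}{1-k}.$$

The kinks of $\tilde x^0$ correspond to the maximal constant runs of even length in $x$, which have density $1/6$. Hence $\kappa=(2-\kappa)/6$, that is, $\kappa=2/7$.

If $\kappa_\infty>0$, then $k<1/7$ by (10), and so $\theta>1/2$. Proposition 7 then gives $\kappa_\infty=0$, a contradiction. ∎
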